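\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\M{\mathrm{M}}
\def\Cut{\overline\Sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Nor}{Nor}

\begin{document}

\title[Sharp stability for the infinity Laplacian]{Sharp stability and rough domains in the symmetry problem for the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crasta and Fragal\`a showed that the solution of $-\Delta_\infty u=1$ in $\Omega$, $u=0$ on $\partial\Omega$, is a function of the distance from $\partial\Omega$ exactly when the cut locus and the high ridge of $\Omega$ coincide. We give an optimal quantitative form to this theorem and to its counterpart for Serrin's problem. A $C^{k,\alpha}$ domain, $k\ge2$, of any dimension and topology, on whose boundary $|\nabla u|$ oscillates by $\e$, is within $C\e^\gamma$ of a tube around a closed submanifold, where $\gamma=\frac{3(m-1)}{4m-2}$ and $m=k+\alpha$. A convex domain is within $C\e^{3/4}$ of a stadium-like one. Both exponents are sharp. We also determine all the open sets, possibly rough or unbounded, on which Serrin's problem is solvable. They include Lipschitz domains whose cut locus and high ridge differ.
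\end{abstract}

\maketitle

\section{Introduction}

In \cite{CF1}, Crasta and Fragal\`a studied the Dirichlet problem
\begin{equation}\label{dir}
-\Delta_\infty u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Delta_\infty u=\langle D^2u\nabla u,\nabla u\rangle$. Their motivation was the analogue of Serrin's problem \cite{Se} proposed by Buttazzo and Kawohl \cite{BK}:
\begin{equation}\label{ser}
-\Delta_\infty u=1\ \text{ in }\Omega,\qquad u=0\ \text{ and }\ |\nabla u|=c\ \text{ on }\partial\Omega .
\end{equation}
Let $d$ be the distance from $\R^n\setminus\Omega$ and let $\rho=\sup d$. The \emph{high ridge} is $\M=\{d=\rho\}$, and the \emph{cut locus} $\Cut$ is the closure of the set of points of $\Omega$ where $d$ is not differentiable. Functions of $d$ alone are called \emph{web functions}. Put
\[
g_r(t)=c_0\big[r^{4/3}-(r-t)^{4/3}\big]\quad(0\le t\le r),\qquad c_0=3^{4/3}/4 .
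\]
The main result of \cite{CF1}, which removes the regularity assumptions of \cite{BK}, is the following.

\begin{theorem}[\cite{CF1}]\label{t:CF}
Let $\Omega$ be bounded, open and connected. The solution of \eqref{dir} is a web function if and only if $\Cut=\M$, and then it equals $g_\rho(d)$.
\end{theorem}

Together with \cite{CF2}, this forces a $C^2$ domain with a web solution to be a ball if it is convex, or planar and simply connected. Whether the solvability of \eqref{ser} already implies $\Cut=\M$ was left open in \cite{CF1}. Using the $P$-function of \cite{FGK}, Crasta and Fragal\`a later proved it for convex domains and solutions in $C^1(\overline\Omega)$ \cite{CF3,CF4}. They called the convex domains with $\Cut=\M$ \emph{stadium-like}.

For the Laplacian, Serrin's theorem is known to be stable \cite{ABR,CMV,MP} and to persist in rough domains \cite{FZ}. We know of no earlier result of either kind for \eqref{ser}. For bounded $\Omega$, we measure the failure of the two overdetermined conditions by
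\[
\e(\Omega)=\tfrac14\osc_{\partial\Omega}|\nabla u|^4,\qquad W(\Omega)=\inf_f\|u-f\circ d\|_\infty ,
\]
where $u$ solves \eqref{dir}. The first quantity is comparable to $\rho\osc_{\partial\Omega}|\nabla u|$. Our results are as follows.

\begin{itemize}
\item[$\bullet$] Let $\Omega$ range over a bounded class of $C^{k,\alpha}$ domains, with $k\ge2$, $0<\alpha\le1$ and $m=k+\alpha$. There is a closed submanifold $S$ with $S+B_{r_1}\subset\Omega\subset S+B_{r_2}$, $r_2<\reach S$, and
\[
r_2-r_1\le C\min\{\e(\Omega),W(\Omega)\}^{\gamma},\qquad\gamma=\frac{3(m-1)}{4m-2}
\]
(Theorem \ref{t:main}). Both tubes satisfy $\Cut=\M$, and they are balls when $\Omega$ is contractible. The exponent is optimal for all $n$, $k$, $\alpha$ and for both deficits (Theorem \ref{t:sharp}).

\smallskip
\item[$\bullet$] Every bounded convex domain is within $C(n)\,\e(\Omega)^{3/4}$ of a stadium-like one, and this exponent is optimal too. The estimate comes from an inequality valid in every bounded open set (Theorems \ref{t:conv} and \ref{t:sharp}).

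\smallskip
\item[$\bullet$] On an arbitrary open set, \eqref{ser} is solvable for some $c>0$ if and only if $\rho<\infty$ and the following \emph{inball condition} holds: every boundary point lies on the boundary of a ball of radius $\rho$ contained in $\Omega$ (Theorem \ref{t:rough}). For bounded $C^1$ or convex domains this reduces to $\Cut=\M$. For Lipschitz domains it is strictly weaker (Example \ref{ex}).
\end{itemize}

\smallskip
Comparison with radial solutions, in the spirit of \cite{CEG,LW}, suffices for the last two items. The exponent $\gamma$ requires two new estimates for $u$ near the high ridge. Their proofs use barriers on long thin cylinders, modelled on Aronsson's solution with separated variables \cite{Ar}. For non-convex domains less regular than $C^{2,\alpha}$, we do not obtain a rate for the distance from an exact solution domain.

\medskip
\noindent\textsc{Outline of the paper.} Section \ref{s:rough} treats arbitrary open sets. Section \ref{s:ridge} contains the two estimates, and Section \ref{s:geo} classifies the $C^2$ solution domains. Stability is proved in Section \ref{s:stab} and optimality in Section \ref{s:sharp}.

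\medskip
\noindent\textsc{Notation.} Throughout, $n\ge2$ and $\Omega\subsetneq\R^n$ is open and nonempty. Solutions are nonnegative viscosity solutions, continuous on $\overline\Omega$ and extended by zero. The Neumann condition in \eqref{ser} refers to the slope
\[
|\nabla u|(x)=\limsup_{z\to x}\frac{(u(z)-u(x))^+}{|z-x|}.
\]
On $\partial\Omega$ this is the inner normal derivative whenever $\partial\Omega\in C^1$ and $u\in C^1(\overline\Omega)$.

We use two results of Lu and Wang \cite[Theorems 1, 3, 5]{LW}, valid on bounded open sets. Problem \eqref{dir} has a unique solution. A subsolution of $-\Delta_\infty u=1$ lies below a supersolution if it does so on the boundary.

For bounded $\Omega$ we write
\[
g=g_\rho,\qquad\mu=g(\rho),\qquad v=\mu-u,\qquad\M^\delta=\{x\in\overline\Omega:\ d(x)\ge\rho-\delta\},
\]
so that $\Delta_\infty v=1$. A \emph{maximal ray} is a segment of length $\rho$ from $\partial\Omega$ to $\M$. The inner unit normal is $\nu$. The reach of a closed set $S$ is the supremum of the $r$ such that each point of $S+B_r$ has a unique nearest point in $S$.

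\section{Necessity and sufficiency of the inball condition}\label{s:rough}

\begin{theorem}\label{t:rough}
Let $\Omega$ be any open set as above and let $c>0$. Problem \eqref{ser} has a solution if and only if $\rho=c^3/3$ and $\Omega$ satisfies the inball condition.
\end{theorem}

We start from three comparisons. The third is taken from \cite{CF4}.

\begin{lemma}\label{l:rad}
Let $u$ solve \eqref{dir}.
\begin{itemize}
\item[(i)] For $x\in\Omega$ there is a unique $r(x)\ge d(x)$ with $u(x)=g_{r(x)}(d(x))$, and $u(z)\ge g_{r(x)}(d(x)-|z-x|)$ for $|z-x|\le d(x)$. Hence, at each boundary point $y$ nearest to $x$,
\[
\tfrac14|\nabla u|^4(y)\ge c_0\,r(x)^{4/3}\ge u(x).
\]
\item[(ii)] If $x\in\overline\Omega$ and $|\nabla u|(x)\ge(3r)^{1/3}$, then $\max_{\overline B_t(x)}u\ge u(x)+g_r(t)$ for $0\le t\le r$.
\item[(iii)] If $\Omega$ is bounded, then $u\le g(d)$, that is, $v\ge c_0(\rho-d)^{4/3}$.
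\end{itemize}
\end{lemma}

\begin{proof}
We have $g_r'(t)=(3(r-t))^{1/3}$, so $-(g_r')^2g_r''=1$. For $t>0$, the map $r\mapsto g_r(t)$ is increasing and unbounded.

(i) Comparison with the solution of \eqref{dir} in $B_{d(x)}(x)$ gives $u(x)\ge g_{d(x)}(d(x))$, so $r(x)$ exists. The lower bound for $u(z)$ follows by comparison in $B_{d(x)}(x)\setminus\{x\}$.

(ii) By continuity we may take $0<t<r$. If the claim fails, then $u\le u(x)+g_{r'}(t)$ on $\overline B_t(x)$ for some $r'\in(t,r)$. Comparison in $\Omega\cap B_t(x)\setminus\{x\}$ gives $u\le u(x)+g_{r'}(|\cdot-x|)$. Thus $|\nabla u|(x)\le(3r')^{1/3}$, a contradiction.

(iii) We check that $g(d)$ is a supersolution. Let $\varphi\in C^2$ touch it from below at $x$, and let $y\in\partial\Omega$ be nearest to $x$. If $d(x)<\rho$, then $\varphi$ also touches the classical solution $g(|\cdot-y|)$ from below. If $d(x)=\rho$, then $\nabla\varphi(x)=0$, which is impossible because $g(d)=\mu-c_0|\cdot-x|^{4/3}$ on $[x,y]$.
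\end{proof}

Let $\Omega$ be bounded. Then $r(x)\le\rho$, so $g_{r(x)}'\le g'$, and (i) gives
\begin{equation}\label{cone}
u(z)\ge u(x)-g(d(x))+g(d(x)-|z-x|)\qquad\text{for }|z-x|\le d(x).
\end{equation}
It follows that $u$ is Lipschitz with constant $a=(3\rho)^{1/3}$. Moreover $u=g(d)$ on maximal rays, so $\max_{\partial\Omega}|\nabla u|=a$ and $\e(\Omega)=\mu-\frac14\inf_{\partial\Omega}|\nabla u|^4$. Applying (ii) with $c_0r^{4/3}=\mu-\e(\Omega)$ and radius $\min\{t,r\}$, we obtain
\begin{equation}\label{asc}
\max_{\overline B_t(y)}u\ge g(t)-\e(\Omega)\qquad\text{for }y\in\partial\Omega,\ 0\le t\le\rho .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rough}]
Let $u$ solve \eqref{ser} and put $R=c^3/3$. By Lemma \ref{l:rad}(i), $r(x)\le R$ for all $x$. Hence $d\le R$ and $u\le g_R(d)$. Given $y\in\partial\Omega$, part (ii) yields $p\in\overline B_R(y)$ with $u(p)\ge g_R(R)$. Therefore $d(p)=R=\rho=|p-y|$.

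Conversely, assume the geometric condition. The solutions of \eqref{dir} in $\Omega\cap B_j$ increase with $j$, are $c$-Lipschitz, and lie below $g_\rho(d)$. They converge locally uniformly to a solution $u\le g_\rho(d)$ of \eqref{dir}, so $|\nabla u|\le c$ on $\partial\Omega$. Lemma \ref{l:rad}(i), applied at the centres of the inballs, gives the opposite inequality.
\end{proof}

To compare the inball condition with $\Cut=\M$, we show that a single level surface suffices in Theorem \ref{t:CF}. For uniformly elliptic analogues see \cite{CMS}.

\begin{proposition}\label{p:level}
For bounded connected $\Omega$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Cut=\M$;
\item[(b)] $u$ is constant on $\{d=t\}$ for some $t\in(0,\rho)$;
\item[(c)] every point of $\overline\Omega$ lies on a maximal ray, and $\Omega=\M+B_\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Theorem \ref{t:CF} gives (c)$\Rightarrow$(a)$\Rightarrow$(b). Assume (b). The constant is $g(t)$, since maximal rays cross $\{d=t\}$. Let $d(x)=t$ and let $y\in\partial\Omega$ be nearest to $x$. By \eqref{cone} and Lemma \ref{l:rad}(iii), $u=g(d)$ on $[y,x]$. Lemma \ref{l:rad}(ii) at the midpoint $x'$ of $[y,x]$ gives $p$ with $|p-x'|\le\rho-t/2$ and $u(p)\ge\mu$. Thus $p\in\M$, and $|p-y|\ge\rho$ forces $[y,p]$ to be a maximal ray through $x$. Consequently every point of $\{d\ge t\}$ lies on a maximal ray.

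Now let $\rho-t<\dist(z,\M)\le\rho$, let $p\in\M$ be nearest to $z$, and take $x\in[p,z]$ with $|x-p|=\rho-t$. Then $d(x)\ge t$, so $x$ lies on a maximal ray, starting at $y$ say, and $|x-y|=\rho-\dist(x,\M)=t$. Since $|y-p|\ge\rho$, the segment $[y,p]$ is a maximal ray containing $z$. In particular $\partial(\M+B_\rho)\subset\partial\Omega$, and (c) follows by connectedness.
\end{proof}

\begin{corollary}\label{c:C1}
For a bounded connected domain which is convex or of class $C^1$, the inball condition is equivalent to $\Cut=\M$. In particular, the stadium-like domains are the sets $Z+B_r$ with $Z$ compact, convex and contained in a hyperplane.
\end{corollary}

\begin{proof}
Condition (c) implies the inball condition. Conversely, in such a domain two interior balls touching $\partial\Omega$ at the same point have the same normal there. Applying this to $B_{d(x)}(x)$ and an inball shows that each $x\in\Omega$ lies on a maximal ray.
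\end{proof}

\begin{example}\label{ex}
Let $Z$ be any nonempty closed subset of a hyperplane. Then $Z+B_1$ lies in a slab of width $2$, so it satisfies the inball condition with $\rho=1$. In particular \eqref{ser} is solvable on the Lipschitz domain $B_1(p)\cup B_1(q)$, $0<|p-q|<2$. Here $\M=\{p,q\}$, whereas $(p+q)/2\in\Cut$.
\end{example}

In this example the Neumann condition even holds uniformly, across the edge as well.

\begin{proposition}
On a bounded Lipschitz domain satisfying the inball condition, $u/d\to a$ as $d\to0$.
\end{proposition}

\begin{proof}
Let $x_j=y_j+d_j\omega_j$, where $d_j=d(x_j)\to0$ and $y_j\in\partial\Omega$ is nearest to $x_j$. We pass to subsequences freely. Near $\lim y_j$ the domain is a Lipschitz epigraph. Its normals at points of differentiability, and their limits, are directions of maximal rays. A supergradient of a Lipschitz function is a convex combination of limits of gradients \cite[Theorem 2.5.1]{Cl}. Hence $\omega_j$ is a nonnegative combination of $n$ directions $\nu_{j,i}$ of maximal rays from $y_j$, with $\nu_{j,i}\cdot e_n$ bounded below by a positive constant.

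Let $\nu_{j,i}\to\nu_i$, $\omega_j\to\omega$ and $u(y_j+d_j\,\cdot)/(ad_j)\to w$. Then $w$ is $1$-Lipschitz, $-\Delta_\infty w\ge0$ in $\{w>0\}$, and $w(t\nu_i)=t$ for $t\ge0$. We claim that $w(t\omega)=t$, which gives the result. By induction it suffices to treat a combination of two independent vectors $\nu_1,\nu_2$.

The Lipschitz bound gives $w(x)\ge\max\{\nu_1\cdot x,\nu_2\cdot x\}$. Hence
\[
\underline w(x)=\inf\{w(tx+z)/t:\ t>0,\ z\perp\nu_1,\nu_2\}
\]
is a positive supersolution near the arc from $\nu_1$ to $\nu_2$. In polar coordinates on the span of these vectors, $\underline w=rf(\vartheta)$, with $f=1$ at the ends of the arc. If $f<1$ somewhere on the arc, then $f-\kappa\vartheta$ has an interior minimum for small $\kappa>0$. There a function $\varphi=r(\kappa\vartheta+\mathrm{const})$ touches $\underline w$ from below, with $\Delta_\infty\varphi=\kappa^2f/r>0$. This contradiction proves the claim.
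\end{proof}

\section{Two estimates near the high ridge}\label{s:ridge}

In this section $\Omega$ is any bounded open set. The first estimate says that a segment from the boundary along which $u$ grows almost optimally points towards the high ridge.

\begin{theorem}\label{t:prol}
Let $\rho=1$, $y\in\partial\Omega$, $|\omega|=1$ and $0<\delta\le\sigma\le2^{-14}$. If
\begin{equation}\label{hyp}
v\big(y+(1-\sigma)\omega\big)\le c_0\sigma^{4/3}+\delta\sigma^{1/3},
\end{equation}
then $\dist(y+\omega,\M^\delta)\le64\sqrt{\delta\sigma}$.
\end{theorem}

The second will show that our use of the first loses nothing.

\begin{theorem}\label{t:hold}
There is a universal constant $C$ with the following property. If $0<\delta\le\rho/2$ and $\M^\delta$ contains a segment $[z_0,z_1]$ of length $L\le\sqrt{\delta\rho}$, then
\[
|u(z_0)-u(z_1)|\le C(\delta L)^{2/3}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:prol}]
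Place the origin at $y+\omega$. By \eqref{hyp} and Lemma \ref{l:rad}(iii), $d(-\sigma\omega)\ge1-2\sigma$, so $d(0)\ge1-3\sigma$. Set
\[
T=2^{12}\sigma\le\tfrac14,\qquad\ell=\sqrt{\delta T}\le\tfrac{T}{64},\qquad f=\tfrac16T^{-2/3},\qquad\kappa=1+3f^3\ell^2=1+\tfrac{\delta}{72T}.
\]
Assume by contradiction that $d<1-\delta$ in $B_\ell$. For $q\in\partial\Omega$ let $\theta=q/|q|$ and $t=t_q(x)=1-\frac\delta2-|q|+\theta\cdot x$, and let $x^\perp$ be the component of $x$ orthogonal to $\theta$. On the cylinder $Z_q=\{0\le t\le T,\ |x^\perp|\le\ell\}$ define
\[
V_q(x)=\kappa c_0t^{4/3}+f\big(\ell^2-|x-t\theta|^2\big).
\]
Note that $|x-t\theta|^2-|x^\perp|^2$ is a nonnegative constant.

We claim that $V_q\le v$ on $Z_q$ for every $q$. Otherwise $V_q(x)-v(x)$ has a positive maximum over the compact set of pairs $(q,x)$ with $x\in Z_q$. Fix a maximizing pair. We have
\[
d(x)\le|x-q|\le1-\tfrac\delta2-t+\ell^2\le1-t-\tfrac\delta4 .
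\]
Hence $v(x)\ge c_0t^{4/3}+\frac{c_0}3\delta t^{1/3}$, and
\[
0<V_q(x)-v(x)\le f\big(\ell^2-|x-t\theta|^2\big)-\tfrac16\delta t^{1/3}.
\]
Since $f\ell^2=\frac16\delta T^{1/3}$, this gives $t<T$ and $|x^\perp|\le|x-t\theta|<\ell$. Also $|x|<T+\ell<d(0)$, so $x\in\Omega$.

If $t>0$, then $x$ is interior to $Z_q$, and $V_q$ touches $v$ from below at $x$ up to a constant. This is impossible, because
\[
\Delta_\infty V_q=\kappa^3-8f^3|x^\perp|^2>1 .
\]

If $t=0$, then $|x|<\ell$. Let $q'\in\partial\Omega$ be nearest to $x$ and put $t'=t_{q'}(x)$. Then $t'\ge1-\frac\delta2-|x-q'|>\frac\delta2$ and $t'\le3\sigma+\ell\le T$, so $x\in Z_{q'}$. Moreover $ft'\le\frac16t'^{1/3}$ and $f\ell\le\frac16\delta^{1/3}\le\frac14t'^{1/3}$. Therefore
\[
V_{q'}(x)-V_q(x)\ge c_0t'^{4/3}-ft'(t'+2\ell)>0,
\]
against maximality. The claim is proved.

Apply it with $q=y$ and $x=-\sigma\omega$, for which $t=\sigma-\frac\delta2$ and $|x-t\theta|=\frac\delta2\le\frac\ell2$. As $f\ell^2=\frac83\delta\sigma^{1/3}$, we get
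\[
v(-\sigma\omega)\ge c_0\big(\sigma-\tfrac\delta2\big)^{4/3}+2\delta\sigma^{1/3}\ge c_0\sigma^{4/3}+\big(2-\tfrac23c_0\big)\delta\sigma^{1/3}.
\]
Since $c_0<1.1$, this contradicts \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hold}]
By scaling let $\rho=1$. Use coordinates $(x,y)\in\R\times\R^{n-1}$ in which the segment is $[0,L]\times\{0\}$, and put $Q(x)=v(x,0)$. By \eqref{cone}, for $x'\in[0,L]$ and $|(x-x',y)|\le\frac12$,
\begin{equation}\label{cone2}
v(x,y)\le Q(x')+c_0\big[(\delta+|(x-x',y)|)^{4/3}-\delta^{4/3}\big].
\end{equation}
In particular $Q$ is $(3\delta)^{1/3}$-Lipschitz on $[0,L]$. Let
\[
\psi(x)=N\delta^{2/3}\big[x^{2/3}-(L-x)^{2/3}\big].
\]
We show that, for a large universal $N$, the maximum of $Q-\psi$ on $[0,L]$ is attained at $0$. This gives $Q(L)-Q(0)\le2N(\delta L)^{2/3}$, and the theorem follows by symmetry.

The maximum is not attained at $L$, where $\psi'=+\infty$. Suppose that it is attained at $x_1\in(0,L)$, and put $\ell=\min\{x_1,L-x_1\}$ and $p=\psi'(x_1)$. Then
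\[
\tfrac23N\delta^{2/3}\ell^{-1/3}\le p\le(3\delta)^{1/3},\qquad|\psi''|\le p/\ell\ \text{ for }|x-x_1|\le\ell/2 .
\]
Set $h=\ell/100$, $T=(h/p)^{3/2}$ and $E=ph=h^2T^{-2/3}$. Write $o(1)$ for quantities which tend to zero as $N\to\infty$, uniformly in all other data. We have $\eta:=\delta(p^3h)^{-1/2}=o(1)$ and
\[
\delta T^{1/3}=\eta E,\qquad h\le3\eta T,\qquad\delta\le9\eta^3T,\qquad T\le\big(\tfrac3{2N}\big)^{3/2}\ell^2/\delta=o(1).
\]
Translate $x_1$ to $0$ and subtract a constant from $v$, so that $Q(0)=0$. By maximality, $Q(x)\le px+Ex^2/(200h^2)$ for $|x|\le3h$.

Consider the cylinder $Z=\{|x|<2h,\ |y|<T\}\subset\Omega$. On its faces $|x|=2h$, inequality \eqref{cone2} with $x'=x$ gives
\[
v-px-c_0|y|^{4/3}\le\big(\tfrac1{50}+o(1)\big)E .
\]
On $|y|=T$ we take $x'=x-h$ and use $|(h,y)|\le T+h^2/(2T)$. This gives
\[
v-px-c_0|y|^{4/3}\le\big(-1+\tfrac9{200}+\tfrac12\,3^{1/3}+o(1)\big)E\le-\tfrac15E .
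\]
Let $\beta=p^3/(20h)=h^2/(20T^2)=o(1)$, so that $\beta T^{4/3}=E/20$, and define
\[
V=(1-\beta)c_0|y|^{4/3}+px+\frac E{20}\Big(\frac{x^2}{h^2}-1\Big).
\]
The function $V-px-c_0|y|^{4/3}$ is at least $(3-c_0)E/20$ on $|x|=2h$, and at least $-(1+c_0)E/20$ on $|y|=T$. Thus $v\le V$ on $\partial Z$.

In $Z$ we have $V_x^2V_{xx}\le2.88\,\beta$. Hence $\Delta_\infty V\le(1-\beta)^3+2.88\,\beta<1$ where $y\ne0$. At a point with $y=0$, a test function $\varphi$ touching $V$ from below has $\nabla\varphi=(V_x,0)$ and $\varphi_{xx}\le V_{xx}$, so again $\Delta_\infty\varphi<1$. By comparison $v\le V$ in $Z$. At the origin this reads $0\le-E/20$, a contradiction.
\end{proof}

\section{A geometric result on domains of class $C^2$}\label{s:geo}

The next theorem extends the $C^2$ results of \cite{CF2} to every dimension and topology. Closed submanifolds are compact and without boundary, and a point counts as one.

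\begin{theorem}\label{t:tube}
A bounded connected $C^2$ domain satisfies the inball condition if and only if it has the form $S+B_r$, where $S$ is a closed connected $C^2$ submanifold and $r<\reach S$. In this case $S=\M$ and $r=\rho$. If $\Omega$ is of class $C^{k,\alpha}$, $k\ge2$, then so is $S$.
\end{theorem}

We recall two facts on closed sets $S$ from \cite[Theorems 4.8 and 4.18]{Fe}. Let $\Tan(S,p)$ be the tangent cone and $\Nor(S,p)$ its polar. If $\reach S>1$, then $\Tan(S,p)$ is convex, and the unit vectors of $\Nor(S,p)$ are exactly the unit vectors $\theta$ with $\dist(p+\theta,S)=1$. Moreover,
\begin{equation}\label{fed}
\frac1{\reach S}=\sup_{p\ne q\in S}\frac{2\dist(q-p,\Tan(S,p))}{|q-p|^2}.
\end{equation}
The main point below is that the tangent cones of $\M$ are linear; compare \cite{Ly}, where this property is shown to characterize manifolds among sets of positive reach.

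\begin{proof}
The ``if'' part is standard. For the converse let $\rho=1$. By Corollary \ref{c:C1} and Proposition \ref{p:level}, $\Omega=\M+B_1$, and the $C^1$ map $F(y)=y+\nu(y)$ sends $\partial\Omega$ onto $\M$. By the triangle inequality, $F(y)$ is the only point of $\M$ nearest to a point of $[y,F(y)]$. The same holds for an exterior point whose unique nearest boundary point is $y$. Hence $\reach\M>1$. In particular $\M$ is a retract of $\Omega$, so it is connected, and $F^{-1}(p)-p$ is the set of unit vectors of $\Nor(\M,p)$.

Fix $p\in\M$, say $p=0$. As $d$ is maximal at $0$, the origin is a convex combination of points of $F^{-1}(0)$. So the convex cone $\Nor(\M,0)$ contains a line, and there is $y$ with $\pm y\in F^{-1}(0)$. For $y'\in\partial\Omega$ and $p'\in\M$, adding $|y'-p'|^2\ge1$ and $|y+p'|^2\ge1$ gives
\[
|y'|^2-1\ge2(y'-y)\cdot p'-2|p'|^2 .
\]
The function $|y'|^2/2$ on $\partial\Omega$ has a critical point at $y$, and its Hessian there is the symmetric endomorphism $dF_y$ of $T_y\partial\Omega$. Therefore
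\[
\langle dF_ye,e\rangle\ge2e\cdot w-2|w|^2\qquad\text{for }e\in T_y\partial\Omega,\ w\in\Tan(\M,0).
\]
Thus $\Tan(\M,0)$ is orthogonal to $\ker dF_y$. It is also orthogonal to $y$, and it contains the image of $dF_y$. So it equals that image, and is linear. Then $\Nor(\M,0)$ is linear too, and the argument applies to every $y\in F^{-1}(0)$. Taking $w=e/2$, we conclude that for all $y\in\partial\Omega$
\begin{equation}\label{gap}
\operatorname{Im}dF_y=\Tan(\M,F(y)),\qquad\langle dF_ye,e\rangle\ge\tfrac12|e|^2\ \text{ on this space}.
\end{equation}

By \eqref{gap} the rank of $dF$ is locally constant, and constant on the fibres of $F$. Since $\M$ is connected, the rank is constant. The spaces $\Nor(\M,p)$ have closed graph and constant dimension, so they vary continuously. Hence $F\colon\partial\Omega\to\M$ is open. By the rank theorem, $\M$ is a $C^1$ submanifold and $F$ is a submersion onto it. Finally, local sections $y_i$ of $F$ give normal frames $y_i(p)-p$ as regular as $\nu$. So $\M$ is as regular as $\partial\Omega$.
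\end{proof}

\section{Stability of the condition $\Cut=\M$}\label{s:stab}

Fix an integer $k\ge2$, $\alpha\in(0,1]$ and $A>0$. Let $\mathcal D$ be the class of nonempty connected sets $\Omega=\{\psi>0\}\subset B_A$ with
\[
\|\psi\|_{C^{k,\alpha}(\R^n)}\le A,\qquad|\psi|+|\nabla\psi|\ge1/A .
\]
Each bounded connected $C^{k,\alpha}$ domain belongs to $\mathcal D$ for large $A$. The class is compact for $C^2$ convergence of boundaries, and its members satisfy the interior and exterior sphere conditions with a common radius $r_0$.

\begin{theorem}\label{t:main}
Let $m=k+\alpha$ and $\gamma=\frac{3(m-1)}{4m-2}$. There is $C=C(n,k,\alpha,A)$ with the following property. For each $\Omega\in\mathcal D$ there are a closed connected $C^2$ submanifold $S$ and radii $0<r_1\le r_2<\reach S$ such that
\begin{equation}\label{sand}
S+B_{r_1}\subset\Omega\subset S+B_{r_2}
\end{equation}
and $r_2-r_1\le C\min\{\e(\Omega),W(\Omega)\}^\gamma$. If $\Omega$ is contractible, then $S$ is a point.
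\end{theorem}

\begin{theorem}\label{t:conv}
Let $\Omega$ be any bounded open set and put $\delta=(\e(\Omega)/c_0)^{3/4}$. Then $\partial\Omega\subset\M^\delta+\overline B_\rho$. If $\Omega$ is convex, it is within Hausdorff distance $(n+1)\delta$ of a stadium-like domain.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:conv}]
The inclusion follows from \eqref{asc} with $t=\rho$ and Lemma \ref{l:rad}(iii). If $\Omega$ is convex, so is $\M^\delta$, and
\[
\M^\delta+\overline B_{\rho-\delta}\subset\overline\Omega\subset\M^\delta+\overline B_\rho .
\]
The set $\M^\delta$ contains no ball of radius larger than $\delta$. By John's ellipsoid theorem it lies within $n\delta$ of a hyperplane. If $Z$ is its projection onto this hyperplane, then $Z+B_\rho$ is the required domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If \eqref{sand} holds with $r_2<\reach S$, then $S$ is a retract of $\Omega$. A contractible closed manifold is a point, which proves the last assertion.

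Next, $\e(\Omega)\le CW(\Omega)$. Indeed $u=g(d)$ on a maximal ray, so $g(d)-u\le2W(\Omega)$ everywhere. At the centre $x$ of an interior tangent ball of radius $r_0$ this reads $g_\rho(r_0)-g_{r(x)}(r_0)\le2W(\Omega)$. Hence $\rho-r(x)\le CW(\Omega)$, and Lemma \ref{l:rad}(i) applies.

It remains to prove the bound by $C\e(\Omega)^\gamma$. Suppose that it fails with constant $j$ for some $\Omega_j\in\mathcal D$, $j=1,2,\dots$ Taking a point for $S$ shows that $\e(\Omega_j)\to0$, and $\e(\Omega_j)>0$ by Theorems \ref{t:rough} and \ref{t:tube}. After bounded dilations all inradii equal $1$. Along a subsequence, $\Omega_j$ converges in $C^2$ to a $C^{k,\alpha}$ domain $\Omega_0$, which satisfies the inball condition by Theorem \ref{t:conv}. Hence $\Omega_0=S_0+B_1$, where $S_0$ is a closed connected $C^{k,\alpha}$ submanifold with $\reach S_0>1$.

We drop the index $j$ and take it large. Constants are independent of $j$, and $o(1)$ refers to $j\to\infty$. Put
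\[
s=\e(\Omega)^{\frac3{4m-2}},\qquad\lambda=s^{m-2},\qquad L=s^{m-1},\qquad\delta=s^m .
\]
These numbers tend to zero, and
\[
\e(\Omega)=\delta\lambda^{1/3},\qquad L=\e(\Omega)^\gamma=\lambda s=\delta/s=\sqrt{\delta\lambda}\le\sqrt\delta\le s .
\]
We reach a contradiction by proving \eqref{sand} with $r_2-r_1\le CL$.

Let $\pi$ be the nearest point projection onto $S_0$, which is $C^{k-1,\alpha}$ near $S_0$, and let $N_x$ be the normal space of $S_0$ at $x$. Let $F(y)=y+\nu(y)$ on $\partial\Omega$. To $y\in\partial\Omega$ associate $x=\pi F(y)$ and the normalized projection $\theta$ of $y-x$ onto $N_x$. For $\Omega_0$ this map inverts $(x,\theta)\mapsto x+\theta$. So for $\Omega$ it is a diffeomorphism onto the unit normal bundle of $S_0$. Its inverse $Y$ is bounded in $C^{k-1,\alpha}$ and tends to $x+\theta$ in $C^1$.

Let $b(x)\in x+N_x$ be the average of $F(Y(x,\theta))$ over the unit sphere of $N_x$. Then $b$ tends to the identity of $S_0$ in $C^1$. Define
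\[
H(p)=p-b(\pi p),\qquad\zeta=H\circ F,\qquad\Gamma=\max_{\partial\Omega}|\zeta|,\qquad\Lambda=\operatorname{Lip}\zeta,\qquad E=L+\Lambda s .
\]
The maps $b$, $H$ and $\zeta$ are bounded in $C^{k-1,\alpha}$, and $\Gamma=o(1)$. By interpolation,
\begin{equation}\label{interp}
\Lambda\le C\,\Gamma^{\frac{m-2}{m-1}}=o(1).
\end{equation}

\smallskip
\textsl{Step 1. For each $y\in\partial\Omega$ there is $p(y)\in\M^\delta$ with}
\[
|p(y)-F(y)|\le C_1\sqrt\delta,\qquad|H(p(y))-\zeta(y)|\le CE .
\]

By \eqref{asc} there is $z$ with $|z-y|\le1-\lambda$ and $v(z)\le c_0\lambda^{4/3}+\delta\lambda^{1/3}$. Lemma \ref{l:rad}(iii) gives $d(z)\ge1-\lambda-\delta$. Let $y'$ minimize $|z-y'|+\lambda|y'-y|^2$ over $\partial\Omega$. Comparing with the value at $y$, we find
\[
|y'-y|\le\sqrt{\delta/\lambda}=s,\qquad z=y'+(1-\sigma)\omega,\quad|\omega|=1,\quad\lambda\le\sigma\le\lambda+\delta .
\]
Theorem \ref{t:prol} provides $p(y)\in\M^\delta$ within $CL$ of $y'+\omega$.

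The exterior sphere at $y'$ gives
\[
|z-y'+r_0\nu(y')|\ge d(z)+r_0\ge|z-y'|+r_0-\delta .
\]
Squaring, we get $|\omega-\nu(y')|\le C\sqrt\delta$. Hence $F(y')=z+\lambda\nu(y')+O(\sqrt\delta)$. The same argument applies to $y$, so $|F(y)-F(y')|\le C\sqrt\delta$.

By minimality, the component of $\omega$ tangent to $\partial\Omega$ at $y'$ has length at most $2\lambda s=2L$. So in fact $|\omega-\nu(y')|\le CL$, and $|p(y)-F(y')|\le CL$. Since $|\zeta(y')-\zeta(y)|\le\Lambda s$, both inequalities follow.

\smallskip
\textsl{Step 2. Put $K_x=\M^{C_2\delta}\cap\pi^{-1}(x)$. For a suitable $C_2$, each $F(y)$ is within $CE$ of $K_x$, where $x=\pi F(y)$.}

If $S_0$ is a point, this is contained in Step 1. Otherwise let $P$ be the orthogonal projection onto $T_xS_0$. The map $y'\mapsto P(F(y')-x)$ vanishes at $y$. By \eqref{gap} for $\Omega_0$, it is a submersion near $y$, with uniform bounds. So there are points $y_i\in\partial\Omega$ within $C\sqrt\delta$ of $y$ whose images are the vertices of a regular simplex with centre $0$ and inradius $2C_1\sqrt\delta$.

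By Step 1, the origin is in the convex hull of the points $P(p(y_i)-x)$. Thus some convex combination $p=\sum t_ip(y_i)$ lies in $x+N_x$. The points $p(y_i)$ are within $C\sqrt\delta$ of each other and $d^2-|\cdot|^2$ is concave, so $p\in K_x$ for a suitable $C_2$. With $\beta=\min\{1,m-2\}$, the $C^{1,\beta}$ bound on $H$ gives
\[
\Big|H(p)-\sum t_iH(p(y_i))\Big|\le C\delta^{(1+\beta)/2}\le CL .
\]
Also $|\zeta(y_i)-\zeta(y)|\le C\Lambda s$. Therefore $|p-F(y)|=|H(p)-\zeta(y)|\le CE$.

\smallskip
\textsl{Step 3. Each $K_x$ has diameter at most $CE$.}

The set $K_x$ is compact and lies within $o(1)$ of $x$. Let $p_0$ maximize $d$ on $K_x$, and let $p_0+w\in K_x$ with $w\ne0$. The one-sided derivative of $d$ at $p_0$ in the direction $w$ is nonpositive. So some boundary point $y_0=Y(x',\theta_0)$ nearest to $p_0$ satisfies $(y_0-p_0)\cdot w\ge0$. We have $|F(y_0)-p_0|\le C_2\delta$ and $|x'-x|=o(1)$.

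For each $\tau\in(0,\frac14]$ there is $y=Y(x',\theta)$, with $\theta$ joined to $\theta_0$ by an arc of length at most $\tau$, such that
\[
(y-p_0)\cdot w\ge\tfrac12\tau|w| .
\]
Indeed, if $(y_0-p_0)\cdot w\ge|w|/8$ we take $\theta=\theta_0$. Otherwise $|\theta_0\cdot w|\le(\frac18+o(1))|w|$, and we rotate $\theta_0$ by the angle $\tau$ towards the projection of $w$ onto $N_{x'}$. This projection is $w+o(|w|)$, and $Y(x',\cdot)-p_0$ is $C^1$-close to the identity. So $(y-p_0)\cdot w$ grows at rate at least $|w|/2$ during the rotation.

Along the arc $F=\zeta+b(x')$, so $|F-p_0|\le C(\delta+\Lambda\tau)$. The derivative of $|y-p_0|^2$ along the arc is $2(F(y)-p_0)\cdot\dot y$. Hence $|y-p_0|^2\le1+C(\delta+\Lambda\tau^2)$. Expanding $|y-p_0-w|^2\ge(1-C_2\delta)^2$, we obtain
\[
\tau|w|\le C(\delta+\Lambda\tau^2)+|w|^2 .
\]
The choice $\tau=2|w|$ gives $|w|^2\le C\delta$, because $\Lambda=o(1)$. The choice $\tau=s$ then gives $|w|\le C(\delta/s+\Lambda s)=CE$.

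\smallskip
\textsl{Step 4. We have}
\begin{equation}\label{core}
d\ge1-CL\ \text{ on }b(S_0),\qquad|y-b(\pi F(y))|\le1+CL\ \text{ for }y\in\partial\Omega .
\end{equation}

By Steps 2 and 3, $F$ oscillates by at most $CE$ on each fibre of $\pi\circ F$. Hence $\Gamma\le CE$, and \eqref{interp} yields
\[
\Gamma\le CL+C\,\Gamma^{\frac{m-2}{m-1}}L^{\frac1{m-1}} .
\]
By Young's inequality $\Gamma\le CL$, and then $E\le CL$. Now \eqref{core} follows from Step 2 and the definition of $\Gamma$.

\smallskip
\textsl{Step 5. Construction of $S$.}

The manifold $b(S_0)$ is only known to be $C^1$-close to $S_0$, which does not control its reach. We therefore regularize it.

Fix $x_0\in S_0$ and an orthonormal basis $\theta_1,\dots,\theta_q$ of $N_{x_0}$. Through $x_0+\theta_i$ take a small $C^2$ disc in $\partial\Omega_0$ with tangent space $T_{x_0}S_0$, and let $D_i\subset\partial\Omega$ be discs converging to it in $C^2$. By \eqref{gap}, $|\cdot-x_0|^2$ has a nondegenerate minimum on the limit disc, and $\pi F(D_i)$ covers a fixed neighbourhood of $x_0$ in $S_0$.

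By the implicit function theorem, the functions $G_i=\dist(\cdot,D_i)-1$ are $C^2$ in a fixed neighbourhood of $x_0$ and converge there in $C^2$. Their limits vanish on $S_0$ and have gradients $-\theta_i$ at $x_0$. So the manifold $\{G_1=\dots=G_q=0\}$ converges to $S_0$ in $C^2$ near $x_0$. By \eqref{core}, $|G_i|\le CL$ on $b(S_0)$ near $x_0$.

Fix a $C^2$ diffeomorphism of a neighbourhood of $S_0$ onto a neighbourhood of the zero section of a vector bundle over $S_0$. Then $b(S_0)$ is the graph of a section. The manifolds just constructed are graphs of local sections which are within $CL$ of it and tend to zero in $C^2$. Glue finitely many of them with a fixed partition of unity. We obtain a closed connected $C^2$ submanifold $S$, within Hausdorff distance $CL$ of $b(S_0)$, which converges to $S_0$ in $C^2$. By \eqref{fed}, $\liminf\reach S\ge\reach S_0>1$.

By \eqref{core}, $S+B_{1-CL}\subset\Omega$, and $\dist(\cdot,S)\le1+CL$ on $\partial\Omega$. On $\overline\Omega$ we have $\dist(\cdot,S)\le1+o(1)<\reach S$, so this function has no local maximum in $\Omega$. Hence $\Omega\subset S+B_{1+CL}$. This is the desired contradiction.
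\end{proof}

\section{Optimality of the exponents}\label{s:sharp}

\begin{theorem}\label{t:sharp}
Let $n\ge2$.
\begin{itemize}
\item[(a)] For all $k\ge2$ and $\alpha\in(0,1]$ there are $A,c>0$ and convex domains in $\mathcal D$, with positive deficits tending to zero, for which \eqref{sand} with $r_2<\reach S$ implies $r_2-r_1\ge c\max\{\e(\Omega),W(\Omega)\}^\gamma$.
\item[(b)] There are $c>0$ and convex domains converging to $B_1$, with positive deficits tending to zero, whose Hausdorff distance from every stadium-like domain is at least $c\,\e(\Omega)^{3/4}$.
\end{itemize}
\end{theorem}

\begin{proof}
Both examples have the form $\Omega=K+B_1$, where $K$ is a convex body symmetric about the origin. Then $0\in\M$, and each point of $\overline\Omega\setminus K$ lies on a segment joining a point of $K$ to a nearest point of $\partial\Omega$. Lemma \ref{l:rad}(i) and \eqref{cone} give
\begin{equation}\label{def}
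\e(\Omega)\le\max_Kv,\qquad W(\Omega)\le\max_{\overline\Omega}\,(g(d)-u)\le\max_Kv .
\end{equation}
The domains below are not stadium-like, so their deficits are positive.

(a) For small $s>0$, let $K$ be the ellipsoid with one semi-axis $L=s^{m-1}$ and the others equal to $\delta=s^m$. The support function of $\Omega$ on the unit sphere is
\[
1+s^m\chi\big(\theta_1\sqrt{1-s^2}/s\big),\qquad\chi(t)=\sqrt{1+t^2}.
\]
All derivatives of $\chi$ of positive order are bounded. So the support function is bounded in $C^{k,\alpha}$ and tends to $1$ in $C^2$. The inverse Gauss map is therefore bounded in $C^{k-1,\alpha}$ and $C^1$-close to the identity. It follows that the domains lie in a fixed class $\mathcal D$.

Here $\rho=1+\delta$, $K\subset\M^\delta$ and $L^2\le\delta$. Theorem \ref{t:hold}, applied to the segments $[0,z]$ with $z\in K$, gives
\[
\max_Kv\le C(\delta L)^{2/3}=Cs^{(4m-2)/3}=CL^{1/\gamma}.
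\]
On the other hand $\Omega$ is contractible, so $S$ must be a point, and $r_2-r_1\ge L-\delta\ge L/2$. With \eqref{def} this proves (a).

(b) Let $K=[-t,t]^n$ with $t$ small. By \eqref{cone} at the origin, $v(z)\le c_0|z|^{4/3}$ on $K$. Hence $\e(\Omega)\le Ct^{4/3}$.

Suppose that $\Omega$ is at Hausdorff distance $\eta t$ from a stadium-like domain $Z+B_r$. Let $h$ be the even part of the support function of $Z/t$, and put $r'=(r-1)/t$. Then
\[
\Big|\sum_i|\theta_i|-h(\theta)-r'\Big|\le\eta\qquad\text{for }|\theta|=1 .
\]
The function $h$ is a seminorm which vanishes at some unit vector, so $r'\ge1-\eta$. Taking $\theta=e_i$ gives $h(e_i)\le2\eta$ and $r'\le1+\eta$. Taking $\theta=(1,\dots,1)/\sqrt n$ then gives $\sqrt n\le1+2\eta(1+\sqrt n)$. Thus $\eta$ is bounded below by a positive constant, and (b) follows.
\end{proof}

\end{document}
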